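\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\title{Isoperiodic deformations of the acoustic operator and the possible
positions of its first $N$ gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine which $N$ intervals can be the first $N$ gaps of an
acoustic operator with a periodic integrable density. We put the equations
of isoperiodic deformation in an integrated form that compares any two
spectra. It follows that every possible set of $N$ gaps belongs to exactly
one spectrum in an explicit family of finite-gap spectra of genus at most
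$2N$. This spectrum uniquely maximizes the Harry Dym Hamiltonian, and the
labels of its open gaps decide whether the first $N$ gaps determine all the
others.
\end{abstract}

\section{Introduction}

The spectrum of the acoustic operator
\begin{equation}
L_A=-r^2(x)\frac{d^2}{dx^2}
\end{equation}
with a periodic coefficient consists of bands
$[0,\lambda_1],[\lambda_2,\lambda_3],\ldots$, whose edges cannot be chosen at
will. If $g$ gaps are open, periodicity imposes $g$ transcendental conditions
on their $2g$ endpoints. If only the first $N$ gaps are prescribed,
infinitely many parameters remain, and three questions arise. Which positions
of these gaps are possible? Can they be realized exactly by a finite-gap
coefficient, and of what genus? When do they determine the rest of the
spectrum?

The discriminants of periodic second order equations were characterized by
Krein \cite{Krein2}, and were parametrized by conformal maps onto comb
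domains by Marchenko and Ostrovskii \cite{MO}. Korotyaev \cite{Kor} and Klein
and Korotyaev \cite{KlK} solved the inverse problem for periodic weighted
operators. These results concern the whole spectrum. Truncating a comb gives
finite-gap approximations \cite{MO2}, but moves the low band edges. Extremal
problems for a single edge or gap go back to Krein \cite{Krein1}; see also
\cite{KO}.

Finite-gap spectra of a given period can be computed by isoperiodic
deformations. Grinevich and Schmidt \cite{GS} wrote these as rational
differential equations for the Schr\"odinger operator. Zakharov \cite{Z}
constructed them for the acoustic operator, as equations with quadratic
irrationalities on curves of a fixed genus. Recently Dragovi\'c and
Shramchenko \cite{DS} took $g$ branch points of a Hill curve as independent
variables, derived a system with rational coefficients for the other $g$, and
related its solutions to combs. In all three works one deforms a given
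finite-gap curve.

In this paper we extend the deformations of \cite{Z} to a formula that
compares any two spectra, with finitely or infinitely many gaps, and we use
it to answer the three questions for all integrable densities $\rho=r^{-2}$.
The finite-gap spectra in the answer are singled out by the optical length
$\Pi=\int_0^1\sqrt{\rho}\,dx$. This is the Hamiltonian of the Harry Dym
equation $r_t=r^3r_{xxx}$, written as
$\rho_t=-4\partial_x^3(\delta\Pi/\delta\rho)$.

Two ingredients are classical. The comparison of nested slit domains is the
idea behind the Loewner equation and the Lindel\"of principle, which was
applied to combs by Kargaev and Korotyaev \cite{KK}. The notions of index and
principal representation come from the Chebyshev--Markov--Krein theory of
linear moment problems \cite{KN}, \cite{KS}. The band edges are nonlinear
functions of the comb, and our point is that this theory nevertheless holds
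for them globally.

Section 2 recalls the spectral theory. In section 3 we integrate the
deformation equations, in section 4 we compare spectra with the same first
gaps, and in section 5 we construct spectra with prescribed first gaps. Our
main result is Theorem 2. It implies that a $g$-gap spectrum is determined
among all periodic densities by its first $2g+1$ gaps, and that this number
is sharp.

\section{Spectral theory of the periodic acoustic operator}

By a {\it density} we mean a nonnegative locally integrable function $\rho$
of period one with $\int_0^1\rho\,dx=1$, and we study the equation
\begin{equation}
-\psi''=\lambda\rho\psi. \label{string}
\end{equation}
Other periods and masses reduce to these by scaling. For finite-gap
densities this is the normalization used in \cite{Z}.

A {\it comb} is a sequence $h=(h_1,h_2,\ldots)$ of heights
$h_n\in[0,\infty)$. It is {\it finite} if $G(h)=\{n:h_n>0\}$ is finite. Let
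$$
D(h)=\{\re q>0,\ \im q>0\}\setminus\bigcup_n\,[\pi n,\pi n+ih_n].
$$
The {\it quasi-momentum} $q_h$ is the conformal map of the upper half-plane
onto $D(h)$ such that $q_h(\infty)=\infty$ and
$q_h(\lambda)\sim\sqrt\lambda$ as $\lambda\to0$. It extends to a
homeomorphism of the boundaries, if the two sides of each slit are
distinguished. There are points
$0=\lambda_0<\lambda_1\le\lambda_2<\lambda_3\le\cdots$ such that the $n$-th
{\it band} $[\lambda_{2n-2},\lambda_{2n-1}]$ goes to $[\pi(n-1),\pi n]$ and
the $n$-th {\it gap} $(\lambda_{2n-1},\lambda_{2n})$ goes to the $n$-th slit.
The gap is {\it open} if $h_n>0$ and {\it closed} otherwise. We denote the
preimage of $\pi n+ih_n$ by $c_n$.

For $0\le\kappa\le\pi$, the {\it Floquet eigenvalue} $\Lambda_n(\kappa;h)$ is
the point of the $n$-th band where $q_h=\pi(n-1)+\kappa$. The band edges are
special cases. We write $\Lambda(h)$ for a Floquet eigenvalue with a fixed
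label $(n,\kappa)\neq(1,0)$.

We use the following theorem of Marchenko and Ostrovskii \cite{MO}; see also
\cite{EY}, \cite{ES}.

\begin{proposition}
The function $\Delta_h=\cos q_h$ extends to a real entire function of order
at most $1/2$. The zeros of $\Delta_h^2-1$ are the $\lambda_j$. The zeros of
$\Delta_h'$ are the $c_n$, they are simple, and
$\Delta_h(c_n)=(-1)^n\cosh h_n$. Conversely, every real transcendental entire
function $1-\lambda/2+O(\lambda^2)$ that takes the values $\pm1$ only on
$[0,\infty)$ equals $\Delta_h$ for a unique comb $h$.
\end{proposition}

The function $q_h(w^2)$, continued by reflection, maps the upper half-plane
into itself. Hence there is a finite limit
$$
\Pi(h)=\lim_{s\to+\infty}\frac{q_h(-s^2)}{is}\ge0.
$$
Let $\Delta$ be the discriminant of (\ref{string}), that is, half the trace
of the monodromy matrix. Then $\Delta=1-\lambda/2+O(\lambda^2)$, and the
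$\pm1$-points of $\Delta$ are the periodic and antiperiodic eigenvalues. By
Krein's formula (see \cite{DM}), the exponential type of $\Delta(w^2)$ is
$\int_0^1\sqrt\rho\,dx$. So every density has a comb $h$, and
\begin{equation}
\Pi(h)=\int_0^1\sqrt\rho\,dx>0. \label{length}
\end{equation}

For a finite comb the Schwarz--Christoffel formula and the normalization at
zero give
\begin{equation}
dq_h=\frac{\Pi\,d\lambda}{2\sqrt\lambda}\prod_n
\frac{\lambda-c_n}{\sqrt{(\lambda-\lambda_{2n-1})(\lambda-\lambda_{2n})}},
\qquad
\Pi=\prod_n\frac{\sqrt{\lambda_{2n-1}\lambda_{2n}}}{c_n}, \label{SC}
\end{equation}
where closed gaps contribute the factor one. Every finite comb is the comb of
a positive real-analytic density. Indeed, a real finite-gap Schr\"odinger
potential $u(y)$ with these bands has quasi-momentum $q_h/\Pi$, so it has
period $\Pi$ and discriminant $\Delta_h$ (see \cite{MO} and section 2 of
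\cite{Z}). Let $\phi$ be its positive periodic eigenfunction at $\lambda=0$,
with $\int_0^\Pi\phi^{-2}dy=1$. Dividing the eigenfunctions by $\phi$ and
setting $dx=\phi^{-2}dy$, $\rho=\phi^4$, we obtain (\ref{string}) with the
same discriminant. The mass of $\rho$ is $-2\Delta_h'(0)=1$.

Suppose that only the first gap is open. Let $K$ and $E$ be the complete
elliptic integrals of modulus $k$, where $k^2=1-\lambda_1/\lambda_2$. The
integral of $dq_h$ over the gap vanishes, so $c_1=\lambda_2E/K$. Its integral
over the first band is $\pi$, so $\Pi\sqrt{\lambda_2}=2K$ by Legendre's
relation. Together with (\ref{SC}) this gives
\begin{equation}
\lambda_1=4E^2,\qquad \Pi=\sqrt{1-k^2}\,K/E. \label{onegap}
\end{equation}
Every $k\in[0,1)$ occurs, and $h_1$ is a continuous function of $k$. Hence
$\Pi\to0$ as $h_1\to\infty$. The same holds for a single slit at $\pi n$,
since replacing $q(\lambda)$ by $nq(\lambda/n^2)$ preserves $\Pi$.

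\begin{lemma}\label{cont}
If combs converge coordinatewise to a comb, their discriminants converge
locally uniformly, and each $c_n$ and each Floquet eigenvalue converges. The
function $\Pi$ is continuous on the combs with
$G(h)\subset\{1,\ldots,M\}$.
\end{lemma}

\begin{proof}
Let $\Omega(h)$ be the plane cut along the real rays $|q|\ge\pi$ and the
segments $\pm\pi n+i[-h_n,h_n]$. By reflection, $q_h(\lambda_1w^2)$ maps the
plane cut along the real rays $|w|\ge1$ conformally onto $\Omega(h)$. It
fixes zero and has derivative $\sqrt{\lambda_1}$ there. By Carath\'eodory's
kernel theorem these maps converge, so the discriminants converge near zero.
The zeros of $\Delta_h$ are positive, and by Hadamard's theorem their
reciprocals sum to $1/2$ and $|\Delta_h|\le e^{|\lambda|/2}$. The theorems of
Vitali and Hurwitz now give the first claim. The second follows from
(\ref{SC}).
\end{proof}

\section{Isoperiodic deformations in integrated form}

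Let $h\le\hat h$ be two combs. We mark quantities belonging to $\hat h$ with
a hat. Since $D(\hat h)\subset D(h)$, the function
$f=q_h^{-1}\circ q_{\hat h}$ maps the upper half-plane into itself. It is
continuous up to the real axis, vanishes only at zero, and satisfies
$$
f(\lambda)=\lambda+O(\lambda^2),\qquad f(\Lambda(\hat h))=\Lambda(h),\qquad
\hat\Delta=\Delta\circ f.
$$
On the real axis, $\im f>0$ exactly on the intervals
$$
J_n=\{\zeta\in(\hat\lambda_{2n-1},\hat\lambda_{2n}):
|\hat\Delta(\zeta)|>\cosh h_n\},
$$
and $J_n$ is nonempty exactly when $\hat h_n>h_n$.

The function $-1/f$ also maps the upper half-plane into itself. Its
representing measure is the unit mass at zero plus
$d\sigma=\pi^{-1}\im(-1/f(\zeta))\,d\zeta$. It tends to zero as
$\lambda\to-\infty$, so its integral representation is
\begin{equation}
\frac1{f(\lambda)}=\frac1\lambda-\int\frac{d\sigma(\zeta)}{\zeta-\lambda}.
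\label{nested}
\end{equation}
This also holds inside the bands of $\hat h$. By monotone convergence from
inside a band, it holds at the nonzero band edges, with an absolutely
convergent integral. If $f(-s^2)=-u^2$, then
$q_h(-u^2)=q_{\hat h}(-s^2)$, while (\ref{nested}) shows that
$s^2/u^2\to1+\sigma(\mathbb R)$ as $s\to\infty$. Therefore
\begin{equation}
\Pi(\hat h)^2=\frac{\Pi(h)^2}{1+\sigma(\mathbb R)}, \label{mass}
\end{equation}
where the mass may be infinite.

We note three consequences. First, $\Pi$ is decreasing in $h$, so
$\Pi\le\Pi(0)=1$. Second, raising finitely many slits preserves the condition
$\Pi>0$, because $\sigma$ then has compact support. Third, comparison with a
single slit shows that
\begin{equation}
\Pi(h)\ge\delta>0\quad\mbox{implies}\quad h_n\le C(n,\delta). \label{proper}
\end{equation}

We now differentiate (\ref{nested}). Let $\hat h$ differ from $h$ only in the
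$n$-th height, let $\hat h_n\downarrow h_n$, and put
$\mu=\sigma(\mathbb R)>0$. By (\ref{nested}) we have
$\mu\le\hat\lambda_{2n}(1/\hat\lambda_1-1/\lambda_1)$, so $\mu\to0$ by Lemma
\ref{cont}. The interval $J_n$ shrinks to $c_n$, the only point of
$[\lambda_{2n-1},\lambda_{2n}]$ where $|\Delta|\ge\cosh h_n$. Hence
$f=\lambda+\mu\lambda^2/(c_n-\lambda)+o(\mu)$ on every circle about zero that
encloses $c_n$, and there
$$
\hat\Delta(\lambda)=\Delta(\lambda)
+\mu\frac{\lambda^2\Delta'(\lambda)}{c_n-\lambda}+o(\mu).
$$
All terms are entire, so this holds inside the circle as well. Put
$t_n=\cosh h_n=|\Delta(c_n)|$. Since $c_n$ is a simple critical point, we get
$\hat t_n-t_n=\mu c_n^2|\Delta''(c_n)|+o(\mu)$. With
$a_n=(c_n^2|\Delta''(c_n)|)^{-1}>0$, formulas (\ref{nested}) and (\ref{mass})
then give
\begin{equation}
\frac{\partial\Delta}{\partial t_n}
=a_n\frac{\lambda^2\Delta'}{c_n-\lambda},\qquad
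\frac{\partial}{\partial t_n}\frac1\Lambda=\frac{a_n}{c_n-\Lambda},\qquad
\frac{\partial\log\Pi}{\partial t_n}=-\frac{a_n}2. \label{flows}
\end{equation}
In the second equation $\Lambda\ne c_n$, and in the third we take $h$ finite.
We have computed right derivatives. By Lemma \ref{cont} both the functions
and these derivatives are continuous. So the functions are of class $C^1$ in
any finite set of the $t_n$, up to the boundary $t_n=1$.

For a finite comb, let $X_n=a_n^{-1}\partial/\partial t_n$ with $n\in G(h)$.
Differentiating $\Delta'(c_l)=0$ and using (\ref{SC}), we obtain the closed
system
\begin{equation}
\begin{gathered}
X_n\lambda_j=\frac{\lambda_j^2}{\lambda_j-c_n},\qquad
X_nc_l=\frac{c_l^2}{c_l-c_n}\quad(l\ne n),\\
X_nc_n=\frac32c_n+\sum_{l\ne n}\frac{c_n^2}{c_n-c_l}
-\frac12\sum_j\frac{c_n^2}{c_n-\lambda_j},
\end{gathered}\label{rational}
\end{equation}
where $l$ runs over the open gaps and $j$ over their edges. Up to scalar
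factors these are the flows of Theorem 2 of \cite{Z}. They are rational
because, as in \cite{GS}, the zeros of $dq$ are used as variables.

Finally, let $h$ and $h'$ be arbitrary, and let $\hat h=\max(h,h')$. We apply
(\ref{nested}) to $h\le\hat h$ and to $h'\le\hat h$, obtaining measures
$\sigma$ and $\sigma'$, and put $\nu=\sigma'-\sigma$. On each gap at least
one of the two measures vanishes. We have proved the following.

\begin{theorem}\label{T1}
Let $h,h'$ be any two combs and $\hat h=\max(h,h')$. There is an absolutely
continuous real measure $\nu$ on the gaps of $\hat h$ with these properties.
On the $n$-th gap it vanishes if $h_n=h_n'$, and otherwise it is a nonzero
measure with the sign of $h_n-h'_n$. For every Floquet eigenvalue,
\begin{equation}
\frac1{\Lambda(h)}-\frac1{\Lambda(h')}=F(\Lambda(\hat h)),\qquad
F(\lambda)=\int\frac{d\nu(\zeta)}{\zeta-\lambda}, \label{compare}
\end{equation}
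with absolute convergence. If $\Pi(\hat h)>0$, then $\nu$ is finite and
\begin{equation}
\Pi(h')^2-\Pi(h)^2=\Pi(\hat h)^2\int d\nu. \label{comparePi}
\end{equation}
The infinitesimal form of these identities is the system of commuting flows
(\ref{flows}), defined for all $t_n\ge1$. On finite combs it reduces to the
rational system (\ref{rational}).
\end{theorem}

\begin{corollary}
Fix a set $G$ of $g$ labels. Any $g$ of the $2g$ edges of the open gaps are
global coordinates on the manifold of combs with $G(h)=G$.
\end{corollary}

\begin{proof}
By (\ref{flows}), the Jacobian is a nonzero multiple of a Cauchy determinant.
Suppose that the chosen edges agree for $h$ and $h'$. Let $W$ be the monic
polynomial whose roots are the corresponding edges of $\hat h$. By
(\ref{compare}) and partial fractions, $d\nu/W$ annihilates all polynomials
of degree less than $g$. It changes sign at most $g-1$ times, so one of these
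polynomials has the same sign as $d\nu/W$ on every gap. Hence $\nu=0$ and
$h=h'$.
\end{proof}

\section{Comparison of spectra with the same first gaps}

Fix $N\ge1$. Two combs have {\it the same first $N$ gaps} if their edges
$\lambda_1,\ldots,\lambda_{2N}$ agree. Closed gaps are counted, and their
positions are part of the data.

A {\it chain} of length $m$ for a comb $h$ is a sequence of integers
$$
N<n_1<\cdots<n_m\qquad\mbox{with}\qquad n_m,n_{m-2},n_{m-4},\ldots\in G(h).
$$
Removing the first term of a chain gives a chain. The {\it index} $\ind_Nh$
is the supremum of the lengths of chains, and is zero if there are none. We
call $h$ {\it $N$-principal} if $\ind_Nh\le N$. Such a comb has at most $N$
open gaps beyond the $N$-th, and so at most $2N$ in all.

To compute the index, split $G(h)\cap(N,\infty)$ into maximal runs of
consecutive integers. Round the length of each run up to an even number,
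except for a run starting at $N+1$, and add the results. Indeed, a run of
length $\ell$ holds at most $\lceil\ell/2\rceil$ of the terms
$n_m,n_{m-2},\ldots$, and each of them except $N+1$ can be preceded by the
previous integer. Thus the maximal sets $G(h)$ of $N$-principal combs consist
of $1,\ldots,N$, the label $N+1$ if $N$ is odd, and $\lfloor N/2\rfloor$
further disjoint pairs $\{n,n+1\}$. This is the pattern of Gale's evenness
condition for cyclic polytopes \cite{Gale}.

\begin{lemma}\label{comparison}
Let $h^*$ be $N$-principal. Suppose that $h\ne h^*$ has the same first $N$
gaps and that $\Pi(h)>0$. Then $\ind_Nh^*=N$ and $\Pi(h)<\Pi(h^*)$. Moreover,
\begin{equation}
(-1)^{n-1}\bigl(\Lambda_n(\kappa;h^*)-\Lambda_n(\kappa;h)\bigr)>0
\label{dispersion}
\end{equation}
for $n\le N+1$, $0<\kappa<\pi$, and also for $n=N+1$, $\kappa=\pi$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{T1} with $h'=h^*$. Since $\hat h$ differs from $h$ in
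finitely many heights, $\Pi(\hat h)>0$. All bands and gaps below are those of
$\hat h$.

List the nonzero numbers $h_n-h_n^*$ with $n>N$, and group them into maximal
blocks of equal sign. Negative terms occur only for $n\in G(h^*)$, so there
are finitely many. Let the last negative block be the $m$-th block, with
$m=0$ if there is none. Choosing one label from each of the first $m$ blocks
gives a chain for $h^*$. Hence
$$
m\le\ind_Nh^*\le N.
$$
For each of these blocks, choose a point inside the band that follows its
last gap. Let $P$ be the monic polynomial with these $m$ roots. Then
$P\,d\nu\ge0$ on all gaps beyond the $N$-th, and all roots of $P$ exceed
$\hat\lambda_{2N+2}$.

For $l=1,\ldots,N$, let $e_l$ be one of the two edges of the $l$-th gap, and
put $W(\zeta)=\prod_{l=1}^N(\zeta-e_l)$. Whichever edges we choose,
$F(e_l)=0$ by (\ref{compare}), and $W>0$ beyond the $N$-th gap. Switching
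$e_l$ to the other edge reverses the sign of $W$ on the $l$-th gap and on no
other. So we can arrange that $(P/W)\,d\nu\ge0$ everywhere. Since $\nu\ne0$,
partial fractions give
$$
0<\int\frac PW\,d\nu=
\begin{cases}0,&m<N,\\ \int d\nu,&m=N.\end{cases}
$$
Thus $m=N$, and $\Pi(h)<\Pi(h^*)$ by (\ref{comparePi}).

Now let $\lambda=\Lambda_n(\kappa;\hat h)$, with $n,\kappa$ as in the
statement. Then $\zeta>\lambda$ on all gaps beyond the $N$-th. We choose the
$e_l$ anew, so that the integrand below is nonnegative. Partial fractions
give
$$
0<\int\frac{P(\zeta)\,d\nu(\zeta)}{W(\zeta)(\zeta-\lambda)}
=\frac{P(\lambda)}{W(\lambda)}F(\lambda).
$$
The signs of $P(\lambda)$ and $W(\lambda)$ are $(-1)^N$ and $(-1)^{N-n+1}$.
So $F(\lambda)$ has the sign $(-1)^{n-1}$, which is (\ref{dispersion}).
\end{proof}

\begin{lemma}\label{forbidden}
If $\ind_Nh^*<N$, there is no comb $h$ such that
$(-1)^{l-1}(\lambda_j(h)-\lambda_j(h^*))>0$ for all $l\le N$ and
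$j=2l-1,2l$.
\end{lemma}

\begin{proof}
Given such an $h$, construct $P$ as above; now $m\le N-1$. Multiply $P$ by
$(\zeta-z)^{N-1-m}$, where $z$ is inside the $(N+1)$-th band. This preserves
its signs beyond the $N$-th gap. Choose the $e_l$ so that
$(P/W)\,d\nu\ge0$. Then
$$
0\le\int\frac PW\,d\nu=\sum_{l=1}^N\frac{P(e_l)}{W'(e_l)}F(e_l).
$$
But $P(e_l)/W'(e_l)$ has the sign $(-1)^{l-1}$ and $F(e_l)$ has the sign
$(-1)^l$, so the sum is negative.
\end{proof}

\section{Isoperiodic deformations with prescribed first gaps}

Lemma \ref{comparison} suggests finding a principal comb by maximizing $\Pi$.
We impose the constraints by a penalty, as in McShane's proof of the
multiplier rule \cite{McS}.

\begin{lemma}\label{existence}
For every comb $h$ with $\Pi(h)>0$ there is an $N$-principal comb with the
same first $N$ gaps.
\end{lemma}

\begin{proof}
For $M>N$, let $h^M=(h_1,\ldots,h_M,0,\ldots)$. On the combs $\eta$ with
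$G(\eta)\subset\{1,\ldots,M\}$, consider
$$
\Psi(\eta)=\sum_{j=1}^{2N}\left(\frac1{\lambda_j(\eta)}
-\frac1{\lambda_j(h^M)}\right)^2-\frac2M\log\Pi(\eta).
$$
Both terms are nonnegative. By Lemma \ref{cont} and (\ref{proper}), $\Psi$
has a minimum point $\eta^M$, and
\begin{equation}
\Psi(\eta^M)\le\Psi(h^M)\le-\frac2M\log\Pi(h). \label{penalty}
\end{equation}

We claim that $\eta^M$ is $N$-principal. Let $\lambda_j$ and $c_n$ refer to
$\eta^M$. If $n>N$, or if the $n$-th gap is open, then $c_n$ differs from
$\lambda_1,\ldots,\lambda_{2N}$. For such $n\le M$, (\ref{flows}) gives
$$
\frac{\partial\Psi}{\partial t_n}=a_nR(c_n),\qquad
R(\zeta)=\frac1M+\sum_{j=1}^{2N}\frac{\alpha_j}{\zeta-\lambda_j},
$$
with real $\alpha_j$ independent of $n$. At the minimum $R(c_n)\ge0$, with
equality if the $n$-th gap is open.

Suppose that $b$ of the first $N$ gaps are open, so that these $N$ gaps have
$N+b$ distinct edges. Write $R$ as a fraction whose denominator is the monic
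polynomial with these $N+b$ roots. The numerator has degree $N+b$ and leading
coefficient $1/M$, and it vanishes at the $b$ corresponding points $c_n$.
Dividing out these roots leaves a polynomial $Q$ of degree $N$, with leading
coefficient $1/M$. For $N<n\le M$ we have $Q(c_n)\ge0$, with equality if the
$n$-th gap is open.

If $\eta^M$ had a chain $n_1<\cdots<n_{N+1}$, then $n_{N+1}\le M$, and
Lagrange interpolation would give
$$
\frac1M=\sum_{i=1}^{N+1}\frac{Q(c_{n_i})}{\prod_{j\ne i}(c_{n_i}-c_{n_j})}.
$$
The terms with $i=N+1,N-1,\ldots$ vanish. The others have nonnegative
numerators and negative denominators. This contradiction proves the claim.

By (\ref{penalty}), $\Pi(\eta^M)\ge\Pi(h)$. So by (\ref{proper}) a
subsequence of the $\eta^M$ converges coordinatewise to a comb $h^*$. A chain
for $h^*$ is a chain for all late terms of the subsequence, so $h^*$ is
$N$-principal. The sum of squares in $\Psi(\eta^M)$ tends to zero by
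(\ref{penalty}), and $h^M\to h$ coordinatewise. By Lemma \ref{cont}, $h^*$
and $h$ have the same first $N$ gaps.
\end{proof}

When the index equals $N$, we can combine the flows (\ref{flows}) into
deformations that fix the first $N$ gaps.

\begin{lemma}\label{flexible}
Let $\ind_Nh^*=N$ and $0<p<\Pi(h^*)$. There is a finite comb with the same
first $N$ gaps as $h^*$ and with $\Pi=p$. If these gaps are all open, then
every point of $\mathbb R^{2N}$ close to
$(\lambda_1(h^*),\ldots,\lambda_{2N}(h^*))$ is realized by a finite comb.
\end{lemma}

\begin{proof}
Take a chain $n_1<\cdots<n_N$ and any $n_{N+1}>n_N$. Let $I$ consist of these
$N+1$ labels and the labels of the $b$ open gaps among the first $N$. We vary
the $t_n$ with $n\in I$ near their values for $h^*$, and fix the other
heights. Let $e_1,\ldots,e_{N+b}$ be the distinct edges of the first $N$
gaps, let $\Phi=(1/e_1,\ldots,1/e_{N+b})$, and put $y^*=\Phi(h^*)$.

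The map $\Phi$ is $C^1$ up to the faces $t_n=1$, and we extend it across them
as a $C^1$ map. Its Jacobian matrix $(a_n/(c_n-e_i))$ has $N+b$ rows and
$N+b+1$ columns. All its maximal minors are nonzero by Cauchy's formula. Its
kernel is spanned by the vector $v$ defined by
$$
\sum_{n\in I}\frac{a_nv_n}{\zeta-c_n}
=\frac{\prod_i(\zeta-e_i)}{\prod_{n\in I}(\zeta-c_n)}.
$$
Taking residues shows that $v_{n_i}$ has the sign $(-1)^{N+1-i}$. By the
definition of a chain, $v_n>0$ for every $n\in I$ with $h^*_n=0$. So the
level curve $\Phi=y^*$, which is tangent to $v$, enters the region where
$t_n>1$ for all $n\in I$.

Take a point of the curve in this region with $\Pi>p$. Fix one of its
coordinates and apply the inverse function theorem to the others. We obtain a
closed ball $B$ centred at $y^*$ and a continuous family of finite combs
$h(y)$, $y\in B$, with $\Phi(h(y))=y$ and $\Pi(h(y))>p$. For $b=N$ this
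proves the second claim.

For large $M$, add to $h(y)$ a slit at $\pi M$. As its height grows, $\Pi$
decreases strictly and continuously to zero. So exactly one height gives
$\Pi=p$, and this height depends continuously on $y$. Denote the resulting
comb by $h(y,M)$. If $M\to\infty$ and $y_M\to y$, then $h(y_M,M)\to h(y)$
coordinatewise, however tall the added slit is. By Lemma \ref{cont} and the
compactness of $B$, $\Phi(h(y,M))\to y$ uniformly on $B$. Hence for large $M$
the continuous map
$$
y\mapsto y^*+y-\Phi(h(y,M))
$$
takes $B$ into itself. By Brouwer's theorem it has a fixed point $y$, and
$h(y,M)$ is the required comb.
\end{proof}

We now collect the results. Let $\mathcal S_N\subset\mathbb R^{2N}$ be the
set of vectors $(\lambda_1,\ldots,\lambda_{2N})$ of all densities. By section
2, every density has $\Pi>0$, and every finite comb comes from a density.
Lemma \ref{existence} gives a principal comb for each point of
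$\mathcal S_N$. There cannot be two, since by Lemma \ref{comparison} each
would have a smaller $\Pi$ than the other. Lemmas \ref{comparison},
\ref{forbidden} and \ref{flexible} give the remaining parts of our main
theorem.

\begin{theorem}\label{T2}
Let $N\ge1$, and let $\rho$ be any density, with comb $h$.
\begin{enumerate}
\item There is exactly one $N$-principal comb $h^*$ with the same first $N$
gaps as $\rho$. It belongs to a positive real-analytic density with at most
$2N$ open gaps. Thus the map $(\lambda_1,\ldots,\lambda_{2N})$ is a bijection
from the set of $N$-principal combs onto $\mathcal S_N$.

\item If $h\ne h^*$, then
$$
\int_0^1\sqrt\rho\,dx<\Pi(h^*),\qquad
(-1)^N\bigl(\lambda_{2N+1}(h^*)-\lambda_{2N+1}(h)\bigr)>0,
$$
and (\ref{dispersion}) holds inside each of the first $N+1$ bands.

\item If $\ind_Nh^*<N$, every density with these first $N$ gaps has the comb
$h^*$, so the gaps determine the whole spectrum. If $\ind_Nh^*=N$, they do
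not, and the optical lengths of such densities fill the interval
$(0,\Pi(h^*)]$.

\item If the first $N$ gaps are all open, they determine the whole spectrum
if and only if $(\lambda_1,\ldots,\lambda_{2N})$ is a boundary point of
$\mathcal S_N$.
\end{enumerate}
\end{theorem}

So $\mathcal S_N$ is a disjoint union of cells, one for each set $G$ of
labels of index at most $N$. Each cell is swept out exactly once by the
commuting flows $\partial/\partial t_n$, $n\in G$.

The genus $2N$ cannot be lowered. The cell with $G=\{1,\ldots,2N\}$ is open
in $\mathbb R^{2N}$ by Corollary 1. The combs with fewer than $2N$ open gaps
give countably many $C^1$ images of manifolds of smaller dimension, and hence
a set of measure zero.

\begin{corollary}
A spectrum with $g$ open gaps, wherever they lie, is determined among all
densities by its first $2g+1$ gaps. For every $g\ge1$ there are such spectra
that are not determined by their first $2g$ gaps.
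\end{corollary}

\begin{proof}
The index is at most $2g$ for every $N$. If $N=2g$ and the $g$ labels are
pairwise nonadjacent and exceed $N+1$, the index equals $N$. Both claims
follow from part 3.
\end{proof}

For general $N$ our description of $\mathcal S_N$ is parametric. For $N=1$
the parameters can be eliminated.

\begin{corollary}
Let $0<\lambda_1\le\lambda_2$ and $k^2=1-\lambda_1/\lambda_2$. Then
$(\lambda_1,\lambda_2)\in\mathcal S_1$ if and only if
\begin{equation}
4(2-k^2)<\lambda_1\le4E(k)^2.
\end{equation}
\end{corollary}

\begin{proof}
The left inequality says that $1/\lambda_1+1/\lambda_2<1/4$. It is necessary
because $\Delta+1$ has infinitely many zeros, all positive, whose reciprocals
sum to $1/4$. By (\ref{nested}), $\lambda_1$ is strictly decreasing in $h$.
So we may assume that $4<\lambda_1\le\pi^2$.

Let $h'=(h_1',0,\ldots)$ be the comb (\ref{onegap}) with this $\lambda_1$.
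Since $E$ is decreasing, the right inequality says that
$\lambda_2\le\lambda_2(h')$. Apply Theorem \ref{T1} to $h'$ and any comb $h$
with the same $\lambda_1$. Then $\nu\ge0$ beyond the first gap, so
$F(\hat\lambda_1)=0$ forces $\nu\le0$ on the first gap. Hence
$F(\hat\lambda_2)\ge0$, and the right inequality is necessary.

For sufficiency, start from $h'$, raise $h_2$, and lower $h_1$ so that
$\lambda_1$ stays fixed. Then $\lambda_2$ varies continuously. Either $h_1$
reaches zero, and then $\lambda_2=\lambda_1$, or we can let $h_2\to\infty$.
In the second case, the proof of Lemma \ref{cont} shows that $\Delta$
converges to the cosine of a conformal map onto a half-strip of width $2\pi$
with at most one slit. This is a quadratic polynomial \cite{EY}, so
$1/\lambda_1+1/\lambda_2\to1/4$. In both cases $\lambda_2$ takes all the
values allowed by the inequalities.
\end{proof}

\end{document}
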